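\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Linear Time Algorithm for Optimal Placement of Several Feed-links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point $p$ is to be attached to the boundary of a polygon with $n$ vertices by $k$ line segments, called feed-links. The dilation of a placement is the largest ratio, over all boundary points $r$, of the length of the shortest route from $p$ to $r$ to the Euclidean distance. Savi\'c and Stojakovi\'c showed how to minimize the dilation in linear time when $k=1$.

We give a deterministic algorithm that finds an optimal placement in $O(n)$ time for every fixed $k$, and we extend it to polygons with obstacles. We prove that when $k$ is unbounded, the optimum cannot be obtained by solving equations of bounded degree. For arbitrary $k$ we find a placement within a factor $1+\varepsilon$ of the optimum in $(n+k)\log^{O(1)}((n+k)/\varepsilon)$ time.
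\end{abstract}

\section{Introduction}

A location that does not lie on a road network has to be attached to it before network distances from it make sense. Aronov et al.~\cite{aronov} proposed to do this with \emph{feed-links}, segments from the new point $p$ to the boundary of the face containing it, chosen so that the worst detour from $p$ to a boundary point is as small as possible.

For a face with $n$ vertices they computed one optimal feed-link in $O(\lambda_7(n)\log n)$ time, where $\lambda_7$ is a slightly superlinear Davenport--Schinzel function. Savi\'c and Stojakovi\'c~\cite{savic} reduced this to $O(n)$, and suggested that $O(nb)$ should be possible in the presence of $b$ obstacles. For several feed-links, Aronov et al.\ give approximation results, including a greedy placement that meets a prescribed dilation with at most one link more than necessary. Schneider's thesis~\cite{schneider} studies two optimal feed-links in the Euclidean plane, and several in rectilinear polygons under the $L_1$ metric; we have seen only an outline of that work and quote no bounds from it. We know of no linear time exact algorithm for any $k\ge2$.

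Here we show that $k$ optimal feed-links can be found in $O(n)$ time for every fixed $k$ (Theorem~\ref{thm:exact}). With obstacles having $b$ vertices in total, the time is $O(nb)$ after a shortest path map has been built (Corollary~\ref{cor:obstacles}). One would like an exact algorithm that is efficient for all $k$ at once. In the model of~\cite{savic}, where equations of fixed degree are solved in constant time, we prove that there is no exact algorithm for all $k$, whatever its running time (Theorem~\ref{thm:galois}). We therefore also give a $(1+\varepsilon)$-approximation for all $k$, whose running time is near-linear in $n+k$ and polylogarithmic in $1/\varepsilon$ (Theorem~\ref{thm:approx}). The algorithms allow the polygon to intersect itself, and $p$ may be any point not on its boundary.

We build on several known ideas. The plot of the distance function, the function $o$ below, and the monotone motion of contact points come from~\cite{savic}. Divide and conquer on interleaving cyclic solutions goes back to Boyce et al.~\cite{boyce}. We use the parametric search of Megiddo~\cite{megiddo} and a static form of the hull tree of Overmars and van Leeuwen~\cite{overmars}. Ruling out bounded degree computation by a large prime in a Galois group follows Bannister et al.~\cite{bannister}. Controlling a long composition by adding up the nonlinearities of its factors is classical in one-dimensional dynamics~\cite{demelo}.

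Section~\ref{sec:notation} fixes the notation and the model of computation, and Section~\ref{sec:chains} restates the problem in terms of chains. The exact algorithm is described in Section~\ref{sec:algorithm}. Section~\ref{sec:limits} shows why $k$ has to be bounded there, and Section~\ref{sec:merging} treats arbitrary $k$.

\section{Notation and statement of the problem}
\label{sec:notation}

Let $P$ be the boundary of a polygon with $n$ vertices and perimeter $L$, and let $p\notin P$. We write $\dist$ for the distance along $P$. A feed-link $pq$ is identified with its endpoint $q\in P$, which we call a \emph{link}. The \emph{dilation} of a set $Q$ of links is
\[
\max_{r\in P}\ \min_{q\in Q}\ \frac{|pq|+\dist(q,r)}{|pr|}.
\]
We seek a set of at most $k$ links with the smallest dilation $\delta^*$. The minimum exists by compactness.

\subsection{The distance function}

Parametrize $P$ by arc length, with period $L$, and let $h(t)$ be the distance from $p$ to the point with parameter $t\in\R$. The vertices have parameters $e_i$, $i\in\Z$, with $e_0=0$ and $e_{i+n}=e_i+L$. We call them \emph{breakpoints}. On the \emph{edge} $[e_i,e_{i+1}]$ we have $h(t)=\sqrt{(t-m_i)^2+d_i^2}$ for some $m_i$ and $d_i\ge0$.

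Sections~\ref{sec:chains} and~\ref{sec:algorithm} use only that $h$ is \emph{admissible}: it is positive, $L$-periodic and $1$-Lipschitz, and its graph over each edge is a semi-algebraic set of constant description size. The functions
\[
o(t)=t-h(t),\qquad u(t)=t+h(t)
\]
are then nondecreasing and $2$-Lipschitz. A route to $r$ through $q$ has length
\[
h(q)+|r-q|=\max\{r-o(q),\,u(q)-r\}.
\]

\subsection{Model of computation}

We use a real RAM that finds the real roots of a polynomial of degree $D$ in $D^{O(1)}$ time. For fixed $k$, and throughout Section~\ref{sec:merging}, all such degrees are bounded, so this is the model of~\cite{savic}. The letter $\Lambda$ stands for a quantity of the form $(2k)^{O(k)}$.

We use quantifier elimination in the following form~\cite[Chapter~14]{bpr}. Quantifiers can be removed from a formula of constant size in constant time. An existential formula with $O(k)$ variables and $O(k)$ polynomials of bounded degree can be decided, and a witness found, in time $\Lambda$. If it has one free variable, the subset of $\R$ that it defines has at most $\Lambda$ boundary points, which can be found in time $\Lambda$.

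\begin{lemma}[Parametric search~\cite{megiddo}]
\label{lem:param}
Suppose that a monotone property of a parameter in an open interval is decided by an algorithm with at most $\tau$ steps, each taking time at most $\tau'$. Suppose that for each of its tests, given the outcomes of the earlier ones, the boundary of the set of parameters passing the test is finite and can be listed in time $\tau'$. Then the threshold of the property can be found in $(\tau\tau')^{O(1)}$ time.
\end{lemma}
\begin{proof}
Simulate the algorithm on the whole interval. At each test, decide the property at the boundary points, and shrink the interval so that the test is constant on it and the threshold stays in its closure. At the end the property is constant on the interval, and its value tells which endpoint is the threshold.
\end{proof}

\section{The problem in terms of chains}
\label{sec:chains}

\subsection{Gaps}

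Repeat the links periodically along $\R$. Since $o$ and $u$ are monotone, a point is best served by one of the two links next to it. So the dilation is the maximum, over consecutive links $x\le y$, of
\[
g(x,y)=\max_{x\le r\le y}\frac{\min\{r-o(x),\,u(y)-r\}}{h(r)}.
\]
Put $g(x,y)=1$ for $x>y$. Then $g\ge1$, and $g$ is nonincreasing in $x$ and nondecreasing in $y$. We separate the two sides of a gap by defining
\[
c_j(x,y)=\max_{r\le y}\frac{r-o(x)}{h(r)}\quad(j\text{ even}),\qquad
c_j(x,y)=\max_{r\ge x}\frac{u(y)-r}{h(r)}\quad(j\text{ odd}).
\]
These functions are continuous, nonincreasing in $x$, and nondecreasing and unbounded in $y$. We have $r-o(x)\le h(r)$ for $r\le x$, and $u(y)-r\le h(r)$ for $r\ge y$. Hence
\begin{equation}
\label{eq:local}
c_j(x,y)>1\ \Longrightarrow\ x<y\text{ and every maximizer $r$ lies in }[x,y].
\end{equation}
For $x\le y$ it follows that
\begin{equation}
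\label{eq:split}
g(x,y)=\min_z\max\{c_0(x,z),c_1(z,y)\}.
\end{equation}
Indeed, ``$\le$'' holds since every $r$ lies on one side of $z$, and equality holds at $z=(o(x)+u(y))/2\in[x,y]$ by \eqref{eq:local}.

\begin{lemma}
\label{lem:greedy}
For $\delta\ge1$ there is a nondecreasing right-continuous function $F=F_\delta$ such that $g(x,y)\le\delta$ if and only if $y\le F(x)$. We have $\delta^*\le\delta$ if and only if $F^k(x)\ge x+L$ for some $x$. In $O(n)$ time we can either find that one link achieves dilation at most $\delta$, or compute $F$ on $[0,L]$ as $O(n)$ semi-algebraic pieces of constant size. In $\Lambda n$ time we can decide whether $\delta^*\le\delta$, and if so find the links.
\end{lemma}
\begin{proof}
Let $A(z)=\max_{r\le z}(r-\delta h(r))$ and $B(z)=\min_{r\ge z}(r+\delta h(r))$. For nondecreasing $f$ write $f^{-1}(a)=\max\{t:f(t)\le a\}$. By \eqref{eq:split}, $F=u^{-1}\circ B\circ A^{-1}\circ o$ has the first property. If links of dilation at most $\delta$ exist, then $F^k(x)\ge x+L$ at each of them, by monotonicity. Conversely, given such an $x$, use the links $\min\{F^i(x),x+L\}$, $0\le i<k$.

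If $g(0,L)\le\delta$, a single link at $0$ suffices. Otherwise $x\le A^{-1}(o(x))\le F(x)<2L$ on $[0,L]$. The running extrema $A$ and $B$ have $O(1)$ pieces per edge and are computed by one scan each, and monotone functions are composed by merging their lists of pieces. Finally, $F(x+L)=F(x)+L$, so $F^k$ has $O(kn)$ pieces per period. On each of them, $F^k(x)\ge x+L$ is an existential condition with $O(k)$ variables.
\end{proof}

\subsection{Chains and barriers}

A \emph{chain} is a real sequence $t=(t_j)_{j\in\Z}$ with $t_{j+2k}=t_j+L$. It need not be sorted. Its even terms are links, and its odd terms separate the parts of $P$ served by consecutive links. Its \emph{value} is $\val(t)=\max_jc_j(t_j,t_{j+1})$. Inequalities between chains are meant termwise.

\begin{lemma}
$\delta^*=\min_t\val(t)$.
\end{lemma}
\begin{proof}
By \eqref{eq:split}, optimal links extend to a chain of value $\delta^*$. Conversely, given $t$ and $r$, let $j$ be the largest odd index with $t_j\le r$, and let $q=t_{j+1}$. Then $r<t_{j+2}$, so both $u(q)-r$ and $r-o(q)$ are at most $\val(t)h(r)$.
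\end{proof}

A chain $s$ is a \emph{barrier of level} $\delta>1$ if $c_j(s_j,s_{j+1})\ge\delta$ for all $j$. By \eqref{eq:local} a barrier is strictly increasing. It remains a barrier when the level is lowered.

\begin{lemma}
\label{lem:barrier}
If $s$ is a barrier of level $\delta$ and $\val(t)<\delta$, then $t<s$ or $t>s$.
\end{lemma}
\begin{proof}
If $t_j\le s_j$, then $t_{j+1}<s_{j+1}$, since otherwise $c_j(t_j,t_{j+1})\ge\delta$. By periodicity, one inequality $t_j\le s_j$ thus gives $t<s$.
\end{proof}

Let $\theta(j,v)=\inf\{\val(t):t_j=v\}$, so $\theta(j,v)\ge\delta^*$. For $\delta>1$ put $\gamma_i(x)=\min\{y:c_i(x,y)\ge\delta\}$, a nondecreasing function of $x$. The \emph{walk} from $(j,v)$ at level $\delta$ is given by $s_j=v$ and $s_{i+1}=\gamma_i(s_i)$ for $j\le i<j+2k$.

\begin{lemma}
\label{lem:walk}
The walk satisfies $s_{j+2k}\le v+L$ if and only if $\delta\le\theta(j,v)$. In that case, replacing $s_{j+2k}$ by $v+L$ and extending periodically gives a barrier of level $\delta$.
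\end{lemma}
\begin{proof}
If $s_{j+2k}\le v+L$, the replacement can only increase the last cost, so we get a barrier. By Lemma~\ref{lem:barrier}, no chain with $t_j=v$ has value below $\delta$.

If $s_{j+2k}>v+L$, the replacement brings the last cost below $\delta$. By continuity it stays below $\delta$ when $s_{j+2k-1}$ is slightly decreased, and this brings the preceding cost below $\delta$. Continuing back to $s_{j+1}$ gives a chain through $v$ of value less than $\delta$.
\end{proof}

\section{Barrier splitting algorithm}
\label{sec:algorithm}

By Lemma~\ref{lem:greedy} it is enough to compute $\delta^*$, and we may assume that $\delta^*>1$. We cut the space of chains by $O(n)$ barriers, until each term of a chain is confined to one edge. The total time will be linear because the cost of a cut depends only on the size of the part being cut.

\subsection{Range queries}

For an interval $I$ and $|\sigma|\le1$ let $M_I(\sigma)=\max_{r\in I}(\sigma r-h(r))$. Taking $\sigma=\pm1/\delta$ gives the maximum of $r-\delta h(r)$ and the minimum of $r+\delta h(r)$ on $I$. All our queries lie within a constant number of periods. Every point is stored with the index of its edge.

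\begin{lemma}
\label{lem:range}
After $O(n)$ preprocessing time, $M_I(\sigma)$ and a maximizer can be found in $O(\log^2(2m))$ time, where $m$ is the number of edges meeting $I$.
\end{lemma}
\begin{proof}
Build a perfect binary tree on the edges. Consider a node whose children span intervals $I_1$ and $I_2$, from left to right, with common endpoint $e$. The function $M_{I_1}(\sigma)-\sigma e$ is nonincreasing and $M_{I_2}(\sigma)-\sigma e$ is nondecreasing. So $M_{I_2}-M_{I_1}$ is nondecreasing. By the Lipschitz property it is nonpositive at $-1$ and nonnegative at $1$. Store one of its zeros at the node.

Comparing $\sigma$ with this zero tells which child contains a maximizer, so a node of height $a$ is queried in $O(a+1)$ time. By Lemma~\ref{lem:param}, its zero can be computed from the two subtrees in $a^{O(1)}$ time, for a total of $\sum_a O(n/2^a)\,a^{O(1)}=O(n)$. A query interval consists of at most two partial edges and $O(\log 2m)$ nodes of height $O(\log 2m)$, which are found bottom-up.
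\end{proof}

\subsection{Boxes}

The \emph{contacts} of a barrier $s$ are maximizers $w_j$ in the definition of $c_j(s_j,s_{j+1})$, chosen so that $w_{j+2k}=w_j+L$. A \emph{box} consists of barriers $s^-\le s^+$ with contacts $w^-\le w^+$. It \emph{contains} the chains $t$ with $s^-\le t\le s^+$. Its \emph{sides} are the intervals $[s_j^-,s_j^+]$ and its \emph{contact ranges} are the intervals $[w_j^-,w_j^+]$, for $0\le j<2k$. Its \emph{size} is the sum, over these $4k$ intervals, of the number of edges they meet.

\begin{lemma}
\label{lem:contact}
Let $x\in[s_j^-,s_j^+]$ and $y\in[s_{j+1}^-,s_{j+1}^+]$. If $c_j(x,y)>0$, then it has a maximizer in $[w_j^-,w_j^+]$.
\end{lemma}
\begin{proof}
By reflection we may assume that $j$ is even. Put $a=o(x)$ and $a^\pm=o(s_j^\pm)$, so $a^-\le a\le a^+$. Let $r$ be a maximizer, so $a<r\le y$.

Suppose that $r<w:=w_j^-$. Since $w\le s_{j+1}^-$ is a contact,
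\[
0<\frac{r-a^-}{h(r)}\le\frac{w-a^-}{h(w)},\qquad\text{and also}\qquad 0<\frac{r-a}{r-a^-}\le\frac{w-a}{w-a^-}.
\]
Multiplying gives $(r-a)/h(r)\le(w-a)/h(w)$. As $w\le y$, the point $w$ is a maximizer too.

Suppose that $r>w:=w_j^+$. Then $a^+<w<r\le s_{j+1}^+$. Both displayed inequalities hold with $a^+$ in place of $a^-$, and again $w$ is a maximizer.
\end{proof}

\begin{lemma}
\label{lem:ops}
Let a box of size $m$ have barriers of level $\hat\delta$. Each of the following takes $\Lambda\log^{O(1)}m$ time.
\begin{enumerate}
\item[(a)] Given $j$ and $v\in[s_j^-,s_j^+]$, compute $\delta'=\min\{\hat\delta,\theta(j,v)\}$ and a barrier $s$ of level $\delta'$, with contacts $w$, such that $s_j=v$, $s^-\le s\le s^+$ and $w^-\le w\le w^+$.
\item[(b)] If no side has a breakpoint in its interior, compute the least value of a chain in the box.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $1<\delta\le\hat\delta$ consider the \emph{clipped walk}
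\[
s_j=v,\qquad s_{i+1}=\max\{s_{i+1}^-,\gamma_i(s_i)\}.
\]
We have $\gamma_i(s_i^\pm)\le s_{i+1}^\pm$, and $\gamma_i$ is monotone. By induction, the clipped walk stays in the box and is the termwise maximum of $s^-$ and the ordinary walk. Since $s^-_{j+2k}\le v+L$, Lemma~\ref{lem:walk} shows that it ends at or before $v+L$ exactly when $\delta\le\theta(j,v)$. In that case it closes up to a barrier of level $\delta$ in the box.

By Lemma~\ref{lem:contact}, for $y\in[s_{i+1}^-,s_{i+1}^+]$ the condition $c_i(s_i,y)\ge\delta$ reads
\begin{align*}
\max\{r-\delta h(r):w_i^-\le r\le\min(y,w_i^+)\}&\ge o(s_i)&&(i\text{ even}),\\
\min\{r+\delta h(r):\max(s_i,w_i^-)\le r\le w_i^+\}&\le u(y)&&(i\text{ odd}).
\end{align*}
This is one range query. If the condition holds at $y=s_{i+1}^-$, that point is $s_{i+1}$. Otherwise a binary search over the breakpoints of the side finds the edge on which the condition becomes true. On that edge, $s_{i+1}$ is the first $y$ with $y-\delta h(y)\ge o(s_i)$ if $i$ is even, and the first $y$ for which $u(y)$ reaches the displayed minimum if $i$ is odd. So the walk takes $O(k\log^3m)$ steps.

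Once the outcomes of the earlier tests are fixed, $s_{i+1}$ is determined from $s_i$ and $\delta$ by a formula of constant size. Every test is therefore an existential formula with $O(k)$ variables and the free variable $\delta$. Lemma~\ref{lem:param} finds $\delta'$, and the clipped walk at level $\delta'$ gives $s$.

The same range query and Lemma~\ref{lem:param} give each value $\lambda=c_i(s_i,s_{i+1})$. An optimizer of that query, with $\lambda$ in place of $\delta$, is a contact in $[w_i^-,w_i^+]$.

(b) Let $\delta>1$, let $t$ be in the box, and let $j$ be even. By Lemma~\ref{lem:contact}, $c_j(t_j,t_{j+1})\le\delta$ if and only if $r-\delta h(r)\le o(t_j)$ for all
\[
r\in[w_j^-,\min(w_j^+,s_{j+1}^-)]\ \cup\ [s_{j+1}^-,t_{j+1}].
\]
The first interval does not depend on $t$ and is handled by one range query. The second lies within one known edge. Odd $j$ are symmetric. So $2k$ range queries and one existential formula with $O(k)$ variables decide whether the box contains a chain of value at most $\delta$. Apply Lemma~\ref{lem:param}.
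\end{proof}

\subsection{Sequence of splits}

To \emph{split} a box at $(j,v)$, we apply Lemma~\ref{lem:ops}(a), set $\hat\delta\leftarrow\delta'$, and replace the box by the two boxes bounded by $s^-,s$ and by $s,s^+$.

To get the first box, we compute $\hat\delta=\theta(0,0)$ and a barrier $s$ of that level with $s_0=0$, together with its contacts $w$. This is done as in Lemma~\ref{lem:ops}(a), but without clipping. The walk is increasing, so we stop it as soon as it would pass $L$, and by \eqref{eq:local} all queries can be confined to $[0,L]$. The \emph{initial box} is
\[
s_j^-=s_j,\quad s_j^+=s_{j+2},\qquad w_j^-=w_j,\quad w_j^+=w_{j+2}.
\]
Here $w_j\le s_{j+1}\le w_{j+2}$ by \eqref{eq:local}. Algorithm~\ref{alg:split} gives the whole procedure.

\begin{algorithm}[ht]
\caption{Barrier Splitting}
\label{alg:split}
\begin{algorithmic}
\State Build the tree of Lemma~\ref{lem:range}. Compute $\hat\delta$ and the initial box.
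\For{$K=2^{\lceil\log_2n\rceil},\dots,4,2,1$}
\While{side $j$ of some box has a breakpoint $e_i$ with $K\mid i$ in its interior}
\State Split that box at $(j,e_i)$.
\EndWhile
\EndFor
\State Let $\delta$ be the minimum of $\hat\delta$ and the values given by Lemma~\ref{lem:ops}(b) for all boxes.
\State Return links of dilation $\delta$, using Lemma~\ref{lem:greedy}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:exact}
For every admissible distance function with $n$ edges, and in particular for every polygon with $n$ vertices, an optimal set of $k$ feed-links can be found in $(2k)^{O(k)}n$ time. For fixed $k$ the time is $O(n)$.
\end{theorem}
\begin{proof}
At all times $\hat\delta\ge\delta^*$ and all barriers have level $\hat\delta$. We claim that every chain $t$ with $\val(t)<\hat\delta$ lies in some box, after an even shift of its indices. Initially, all shifts $(s_{j+2i})_j$ of the first barrier are barriers. By Lemma~\ref{lem:barrier}, $t$ lies between two consecutive ones, which proves the claim for the initial box. The same lemma shows that a split preserves the claim. Hence the algorithm finds $\delta=\delta^*$.

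The even sides of the initial box tile one period, as do its odd sides, its even contact ranges and its odd contact ranges. A split divides each side and each contact range into two intervals. It follows that $N$ boxes have total size $O(n+kN)$. It also follows that each pair $(j,e_i)$ is used at most once, so by the end of the round with parameter $K$ there are at most $1+2\lceil n/K\rceil=O(n/K)$ boxes.

At the start of this round, each side has at most one breakpoint $e_i$ with $K\mid i$ in its interior. In the first round this holds because $K\ge n$, and later because those with $2K\mid i$ have been used. So a box of size $m$ causes at most $2k$ splits during the round, at a total cost of $\Lambda\log^{O(1)}m\le\Lambda\sqrt m$. By the Cauchy--Schwarz inequality, the round takes time
\[
\Lambda\sqrt{O(n/K)\cdot O(kn)}\le\Lambda n/\sqrt K.
\]
These bounds sum to $\Lambda n$. The final $O(n)$ boxes have total size $O(kn)$, so they are also processed in $\Lambda n$ time.
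\end{proof}

Now suppose that there are disjoint polygonal obstacles with $b\ge1$ vertices in total, meeting neither $P$ nor $p$. Feed-links are shortest obstacle-avoiding paths, and all distances from $p$ are measured along such paths.

\begin{corollary}
\label{cor:obstacles}
For fixed $k$, an optimal set of $k$ feed-links among obstacles can be found in $O(nb+b\log b)$ time.
\end{corollary}
\begin{proof}
The shortest path map of $p$ consists of $O(b)$ straight and hyperbolic arcs and can be built in $O(b\log b)$ time~\cite{hershberger}, as can its vertical decomposition. In each region, the distance from $p$ is a constant plus the Euclidean distance from a fixed point. A segment crosses each arc at most twice, so each edge of $P$ is traced through the decomposition in $O(b)$ time. This gives $h$ with $O(nb)$ pieces. It is $1$-Lipschitz because $P$ avoids the obstacles, so Theorem~\ref{thm:exact} applies.
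\end{proof}

\section{Limits of exact computation}
\label{sec:limits}

The degrees of the equations solved in Theorem~\ref{thm:exact} grow with $k$. We show that such growth is unavoidable.

\begin{theorem}
\label{thm:galois}
For every prime $\ell\ge5$ there is a simple polygon with $2\ell+5$ vertices, and a point $p$ inside it, with the following property. For $k=\ell+1$, neither $\delta^*$ nor an optimal set of feed-links can be obtained from the input coordinates and rational constants by finitely many arithmetic operations and extractions of roots of polynomials of degree less than $\ell$.
\end{theorem}
\begin{proof}
\emph{The polygon.} Put $p$ at the origin. Choose an angle $\alpha$ slightly smaller than $\pi/(2\ell)$ such that $\tau=\tan\alpha$ is rational. Take the path whose edges $i=0,\dots,2\ell$ touch the unit circle at the angles $2i\alpha$, starting at the first touching point and ending at the last. It has length $T=4\ell\tau$. We parametrize it by $[0,T]$, so that $m_i=2i\tau$ and $D_i:=d_i^2=1$.

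Extend the path at both ends by radial edges, to points $v$ and $v'$ at distance $1/10$ from $p$. Join $v$ and $v'$ to a rational point in the remaining thin sector, at distance at least $1$ from $p$. This gives a simple polygon around $p$ with $2\ell+5$ edges.

Put $\delta_0=1+2\tau$. Since $\alpha<\pi/10$, we have $\delta_0<2$, and $\delta_0|h'|\le\delta_0\sin\alpha<1$ on $[0,T]$. If the sector is thin enough, links at $v$ and $v'$ serve the four added edges with dilation less than $\delta_0$.

Now perturb the $4\ell-2$ numbers $m_i,D_i$, $1\le i<2\ell$, slightly, so that they become algebraically independent over $\Q$. Let $\mathbb K$ be the field that they generate. The new breakpoints, where consecutive hyperbolas cross, lie in $\mathbb K$. They determine the side lengths of the triangles spanned by $p$ and the edges of the path. So the coordinates of the perturbed polygon are obtained from $\mathbb K$ by arithmetic and square roots.

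\emph{The optimum.} Put $o_0=o(0)=-1$. For $i=1,\dots,\ell$ define $z_i$ and $u_i$, and for $i<\ell$ also $x_i$ and $o_i$, by
\[
z_i-\delta h(z_i)=o_{i-1},\qquad u_i=z_i+\delta h(z_i),\qquad u(x_i)=u_i,\qquad o_i=o(x_i).
\]
Before the perturbation, $\delta=\delta_0$ gives $z_i=m_{2i-1}$, $x_i=m_{2i}$ and $u_\ell=T+1=u(T)$. Also $\partial u_\ell/\partial\delta>0$. By the implicit function theorem, after the perturbation there is a $\delta$ near $\delta_0$ with $u_\ell=T+1$, for which $z_i$ lies on edge $2i-1$ and $x_i$ on edge $2i$.

Put $x_0=0$ and $x_\ell=T$. The functions $r\pm\delta h(r)$ increase on $[0,T]$, so $g(x_{i-1},x_i)=\delta$, attained at $z_i$. Since $o$ is constant on the radial edge from $v$ and $u$ is constant on the radial edge to $v'$, the links $v,x_1,\dots,x_{\ell-1},v'$ have dilation $\delta$. A smaller dilation would need a link in each of the $\ell$ intervals $(x_{i-1},x_i)$ to serve $z_i$. It would also need a link within boundary distance $1/5$ of each of $v$ and $v'$. These are $\ell+2$ different links. Thus $\delta^*=\delta$, and
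\begin{equation}
\label{eq:system}
\begin{aligned}
(u_i-o_{i-1})^2&=\delta^2\big((o_{i-1}+u_i-2m_{2i-1})^2+4D_{2i-1}\big)&&(1\le i\le\ell),\\
(o_i-m_{2i})(u_i-m_{2i})&=-D_{2i}&&(1\le i<\ell).
\end{aligned}
\end{equation}
With $o_0=-1$ and $u_\ell=T+1$, these are $2\ell-1$ equations in the $2\ell-1$ unknowns $\delta$ and $o_i,u_i$, $1\le i<\ell$.

\emph{The Galois group.} Take any solution of \eqref{eq:system} with $\delta\ne0$, in any extension of $\mathbb K$. The equations express the $D_i$ rationally in the unknowns and the $m_i$. These $4\ell-2$ elements therefore generate a field containing $\mathbb K$, so they are algebraically independent. It follows that $\delta$ is algebraic over $\mathbb K$, and that any two such solutions generate fields isomorphic over $\mathbb K$. In particular, $\delta$ is always a root of the minimal polynomial $f$ of $\delta^*$ over $\mathbb K$.

Consider the rational parameter values
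\[
m_i=0,\qquad D_{2i-1}=0,\qquad D_{2i}=-1\ \ (i<\ell-1),\qquad D_{2\ell-2}=(T+1)/2.
\]
With $\lambda=(1+\delta)/(1-\delta)$, the equations in the first line of \eqref{eq:system} become
\[
(1-\delta^2)(u_i-\lambda o_{i-1})(u_i-\lambda^{-1}o_{i-1})=0.
\]
Choose $u_i=\lambda o_{i-1}$ for odd $i$ and $u_i=\lambda^{-1}o_{i-1}$ for even $i$. Solving successively gives $u_1=-\lambda$, $u_2=-\lambda^{-2}$, \dots, $u_{\ell-1}=-\lambda^{-(\ell-1)}$, and finally $u_\ell=(T+1)\lambda^\ell/2$. So $\lambda=2^{1/\ell}$ gives a solution. Its Jacobian is nonsingular, because the unchosen factors are nonzero, each successive equation is linear in its new unknown with nonzero coefficient, and $\lambda$ is a simple root of $X^\ell-2$.

Let $\mathbb E$ be the splitting field of $X^\ell-2$ over $\Q$, and let $\xi$ be the vector of differences between the parameters and the values just chosen. By the formal implicit function theorem, \eqref{eq:system} has a solution in $\mathbb E[[\xi]]$ in which $\delta$ has constant term $(\lambda-1)/(\lambda+1)$. The field $\mathbb E$ has an automorphism of order $\ell$ that moves $\lambda$. Acting on coefficients, it fixes $\mathbb K=\Q(\xi)$ and moves $\delta$ in an orbit of $\ell$ roots of $f$. Hence $\ell$ divides the degree over $\mathbb K$ of the field generated by these roots, and so it divides the degree of the splitting field of $f$.

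On the other hand, a number obtained as in the theorem lies in a tower over $\mathbb K$ whose steps have degree less than $\ell$. The normal closure of this tower is again reached by such steps, so its degree is not divisible by $\ell$. Thus $\delta^*$ cannot be obtained. Neither can optimal links, because the dilation of given links is computed by arithmetic and square roots.
\end{proof}

\section{Merging many greedy steps}
\label{sec:merging}

We return to polygons without obstacles and let $k$ be arbitrary. Fix $0<\eta\le1/50$ and put $\rho=1+3\eta$. For a given $\delta\ge1$ we apply the criterion of Lemma~\ref{lem:greedy} to a piecewise polynomial substitute for $F^k$. We assume that $F(0)<L$, since otherwise one link suffices.

\subsection{Tolerable errors}

\begin{lemma}
\label{lem:stable}
If $|\tilde x-x|\le\eta h(x)$ and $|\tilde y-y|\le\eta h(y)$, then $g(\tilde x,\tilde y)\le\rho\,g(x,y)$.
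\end{lemma}
\begin{proof}
Let $r\in[\tilde x,\tilde y]$. If $r\in[x,y]$, then $r-o(x)\ge h(x)$, so $r-o(\tilde x)\le(1+2\eta)(r-o(x))$, and likewise for $u$. If $r<x$, then $r-o(\tilde x)\le h(r)+2\eta h(x)\le\rho h(r)$, because $h(r)\ge(1-\eta)h(x)$. The case $r>y$ is symmetric.
\end{proof}

The \emph{core} of edge $i$ is the set of its points with $|t-m_i|\le d_i/\eta$. It has length at most $2d_i/\eta$, and $h\ge d_i$ on it. Let $E$ be the union of all cores and breakpoints.

Restricting the links to $E$ increases the optimal dilation by a factor of at most $1+\eta$. Indeed, a link $q>m_i+d_i/\eta$ on edge $i$ can be moved to $q'=\max\{e_i,m_i+d_i/\eta\}$. The route to $q$ then becomes longer by
\[
o(q)-o(q')\le h(q')-(q'-m_i)\le\eta d_i\le\eta h(q).
\]
Links on the other side of $m_i$ are treated symmetrically.

Let $\pi(t)$ be the largest point of $E$ not exceeding $t$. On $[0,L]$, the function $\pi\circ F\circ\pi$ has $O(n)$ pieces, with half-open domains. Each piece is constant, or is an increasing algebraic function $\phi$ of bounded degree that maps part of one core onto part of one core.

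For each such $\phi$, compute the set $S$ of the $O(1)$ complex points at which the discriminant or the leading coefficient of its defining polynomial vanishes, or a branch has derivative zero. Let $i$ be the edge containing its domain. Cover the part of the domain within $\eta d_i$ of $\operatorname{Re}S$ by $O(1)$ disjoint half-open subintervals of length at most $\eta d_i$. On each of them, replace $\phi$ by its value at the left end. Call the resulting function $\bar F$. It is nondecreasing, $\bar F\le F$, and
\[
\bar F(x)=\pi F\pi(\hat x),\qquad x-\eta h(x)\le\hat x\le x,
\]
where $\hat x\in E$ whenever $x\in E$.

Call an increasing homeomorphism $\Psi$ of $\R$ \emph{small} if it is the identity outside the cores and maps the core of each edge $i$ onto itself, moving points by at most $\eta d_i$.

\begin{lemma}
\label{lem:small}
Let $\Psi$ be small and $x\in[0,L]$. Then $g(x,\Psi\bar F(x))\le\rho\delta$. If $x,y\in E$ and $g(x,y)\le\delta/\rho$, then $\Psi\bar F(x)\ge y$.
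\end{lemma}
\begin{proof}
The first claim follows from $\bar F\le F$ and Lemma~\ref{lem:stable}. For the second, $y'=\Psi^{-1}(y)$ lies in $E$ and $|y'-y|\le\eta h(y)$. Lemma~\ref{lem:stable} gives $g(\hat x,y')\le\delta$, so $F(\hat x)\ge y'$ and $\bar F(x)\ge y'$.
\end{proof}

\subsection{Shapes}

The \emph{shape} of an increasing piece is the map $\varphi:[0,1]\to[0,1]$ obtained by rescaling its domain and range affinely. We say that it has \emph{radius} $R\in[2,4]$ and \emph{weight} $\omega$ if it is holomorphic on $|z|\le R$ and $|\varphi''|\le\omega$ there. Weights are upper bounds, which we store with the pieces. Since $\varphi'=1$ somewhere in $[0,1]$, we have $|\varphi'-1|\le5\omega$ on the disc.

For a sufficiently small absolute constant $c_*>0$ put
\[
\kappa=c_*/\log(2k),\qquad \zeta=\eta^2\kappa,\qquad N=\lceil\kappa^{-1}\ln(1/(\kappa\zeta))\rceil.
\]
Shapes of weight $O(\kappa)$ obey the following rules.
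\begin{itemize}
\item \emph{Restriction} to a fraction $\lambda$ of the domain keeps the radius and gives weight $(1+O(\kappa))\lambda\omega$. Indeed, the new disc lies in the old one, and the new range is a fraction at least $(1-5\omega)\lambda$ of the old one.
\item \emph{Composition} $\varphi_2\circ\varphi_1$ of shapes of radius $R$ has radius $R/(1+5\omega_1)$, since $|\varphi_1(z)|\le(1+5\omega_1)|z|$. By the chain rule it has weight $(1+O(\kappa))(\omega_1+\omega_2)$.
\item \emph{Truncation} replaces $\varphi$ by the polynomial that fixes $0$ and $1$ and whose second derivative is the Taylor polynomial of $\varphi''$ of degree $N$. By Cauchy's estimates, the second derivative changes by at most $\zeta\omega$ on $|z|\le(1-\kappa)R$. So the result has radius $(1-\kappa)R$ and weight $(1+\zeta)\omega$, and it differs from $\varphi$ by at most $\zeta$ on $[0,1]$.
\end{itemize}

\begin{lemma}
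\label{lem:pieces}
The function $\bar F$ can be cut into $O(n\kappa^{-1}\log(1/\eta))$ pieces, each of which is constant or has radius $4$ and weight $\kappa$.
\end{lemma}
\begin{proof}
Let $\phi$ and $S$ be as above. On a disc of radius $a$ that avoids $S$, the function $\log\phi'$ is holomorphic. By Bloch's theorem, its image contains a disc of radius $\Omega(a|\phi''/\phi'|)$, the quotient being evaluated at the centre. But $\phi'$ is algebraic of bounded degree, so it is constant or takes each value $O(1)$ times. Hence $|\phi''/\phi'|=O(1/a)$ at the centre.

Cut what remains of the domain of $\phi$ into intervals whose length is at most a small constant times $\kappa$ times their distance from $S$. These distances are at least $\eta d_i$ and the domain has length at most $2d_i/\eta$, so $O(\kappa^{-1}\log(1/\eta))$ intervals suffice. Each resulting shape satisfies $|\varphi''/\varphi'|\le\kappa/2$ on $|z|\le4$. Therefore $|\varphi'|\le2$ and $|\varphi''|\le\kappa$ there.
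\end{proof}

\subsection{Merging}

Let $x_0=0$ and $x_{i+1}=\bar F(x_i)$. As $0\in E$, we have $\bar F(0)\ge0$, so this sequence is nondecreasing. If it reaches $L$ within $k$ steps, then $F^k(0)\ge L$ and we have links of dilation at most $\delta$. Otherwise $X_i=[x_i,x_{i+1}]$, $0\le i<k$, are subintervals of $[0,L]$ with disjoint interiors, and $\bar F$ maps each $X_i$ into $X_{i+1}$.

\begin{lemma}
\label{lem:merge}
In $(n+k)\log^{O(1)}(k/\eta)$ time we can compute a function $G$ on $X_0$ of the form
\[
G=\Psi_k\bar F\circ\dots\circ\Psi_1\bar F,
\]
where each $\Psi_i$ is small and maps $X_i$ onto itself. The function is given as a list of pieces, each constant or a polynomial of degree at most $N+2$. The domain of each nonconstant piece lies in a core.
\end{lemma}
\begin{proof}
Start with the $k$ restrictions of $\bar F$ to $X_0,\dots,X_{k-1}$, counting the right endpoint of each interval as a constant piece. Together they have $M=O(n\kappa^{-1}\log(1/\eta)+k)$ pieces, of total weight $O(\kappa M)$. To \emph{reduce} a function, truncate its shapes and then cut each piece of weight greater than $\kappa$ into three equal parts. Reduce the $k$ functions, taking the Taylor coefficients from the defining equations of the pieces. Then merge them in consecutive pairs, in $\lceil\log_2k\rceil$ rounds.

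To merge $f_1$ with the next function $f_2$, scan their lists of pieces together. A constant piece of $f_1$ needs one evaluation of $f_2$. For a nonconstant piece with range $J$, let $y_1<y_2<\cdots$ be the endpoints of pieces of $f_2$ in the interior of $J$. Find $\tilde x_1<\tilde x_2<\cdots$ with $|f_1(\tilde x_j)-y_j|\le\zeta|J|$. To do so, invert the piecewise linear interpolant of the shape on a dyadic grid of mesh at most $\zeta/2$. This takes $O(\log(1/\zeta))$ evaluations per point.

Let $\psi$ fix the ends of each such $J$, send each $f_1(\tilde x_j)$ to $y_j$, be affine in between, and be the identity elsewhere. By monotonicity, it fixes the values of the constant pieces of $f_1$. Between consecutive cuts, $f_2\circ\psi\circ f_1$ is constant, or its shape is the composition of a restricted shape of $f_1$ with a restricted shape of $f_2$. The reduction of $f_2\circ\psi\circ f_1$ is the result of the merge.

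Before the reduction, the number of pieces is at most the sum of the numbers for $f_1$ and $f_2$, and each has weight at most $(2+O(\kappa))\kappa$. After it, each weight is again at most $\kappa$. The fractions to which one piece is restricted sum to at most $1$. So a round multiplies the total weight by at most $1+O(\kappa)$ and the radius by at least $1-O(\kappa)$. By the choice of $\kappa$, the total weight stays $O(\kappa M)$ and the radius stays at least $2$. Each round therefore cuts $O(M)$ pieces into thirds, and there are never more than $O(M\log2k)$ pieces. Each costs $N^{O(1)}$ time per round, which proves the time bound.

It remains to identify the errors. A truncation amounts to applying, after the function, a homeomorphism that maps the range $J$ of each nonconstant piece onto itself and moves points by at most $\zeta|J|$. The maps $\psi$ are of the same kind. Ranges are only ever subdivided, so each such $J$ lies in one $X_i$ and in the core of one edge $j$, and $|J|\le2d_j/\eta$. After the $i$-th application of $\bar F$ we insert $O(\log2k)$ of these homeomorphisms. Their composition $\Psi_i$ moves points of that core by $O(\log2k)\,\zeta d_j/\eta\le\eta d_j$, so it is small.
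\end{proof}

\begin{lemma}
\label{lem:test}
There is a test that, given $\delta\ge1$, runs in $(n+k)\log^{O(1)}(k/\eta)$ time and either fails or returns $k$ links of dilation at most $\rho^2\delta$. It does not fail if $\delta\ge\rho^2\delta^*$.
\end{lemma}
\begin{proof}
Unless links have already been found above, compute $G$ and check whether $G(x)\ge x+L$ for some $x\in X_0$. On a constant piece it suffices to check the left end. On the closure of a polynomial piece we use Sturm sequences. The test fails if there is no such $x$.

Otherwise we obtain a point $x'\in X_0$ such that $x\le x'\le x+\eta h(x)$ for some such $x$. On a polynomial piece this takes $O(\log(1/\eta))$ bisections, since its domain lies in a core. Put $y_0=x'$ and $y_i=\Psi_i\bar F(y_{i-1})$. By Lemma~\ref{lem:small}, $g(y_{i-1},y_i)\le\rho\delta$ for all $i$. Also $y_k=G(x')\ge x+L$, so $g(y_{k-1},x'+L)\le\rho^2\delta$ by Lemma~\ref{lem:stable}. Hence $F_{\rho^2\delta}^k(x')\ge x'+L$, and Lemma~\ref{lem:greedy} gives the links in $O(n+k)$ time.

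Suppose that $\delta\ge\rho^2\delta^*$. Then there is a sorted sequence of links $q_i\in E$ with $q_{i+k}=q_i+L$ and $g(q_{i-1},q_i)\le\delta/\rho$. Index it so that $q_{-1}\le0<q_0$. Lemma~\ref{lem:small}, with $\Psi$ the identity, gives $q_0\le\bar F(0)$, so $q_0\in X_0$. Applying it $k$ more times gives $G(q_0)\ge q_k=q_0+L$.
\end{proof}

\begin{theorem}
\label{thm:approx}
For every polygon with $n$ vertices, every $k$ and every $0<\varepsilon\le1$, a set of $k$ feed-links of dilation at most $(1+\varepsilon)\delta^*$ can be found in $(n+k)\log^{O(1)}((n+k)/\varepsilon)$ time, solving only equations of bounded degree.
\end{theorem}
\begin{proof}
Take $\eta=\varepsilon/50$, so that $\rho^5\le1+\varepsilon$. We first estimate $\delta^*$ within a factor $O(n)$. Let $r_i$ be the point of edge $i$ closest to $p$, and let $H_i=h(r_i)$. Let $\lambda_1,\dots,\lambda_n$ be the lengths of the arcs into which these points cut $P$, and let $\lambda_0=0$. Call the numbers $\max\{1,\lambda_j/H_i\}$ \emph{candidates}, and let $a$ be the largest candidate not exceeding $2\delta^*$.

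We claim that $\delta^*\le3na$. In an optimal solution, assign each $r_i$ to a link serving it, and move each link to its assigned point closest to $p$. If the link of $r_i$ moves to $r_j$, then $H_j\le H_i$ and $\dist(r_i,r_j)\le2\delta^*H_i$. Each of the at most $n$ arcs on the shortest path between them therefore has length at most $aH_i$. Every point $r$ of edge $i$ satisfies $H_i\le h(r)$ and $|r-r_i|\le h(r)$. So it is reached by a route of length at most $(na+2)h(r)$, which proves the claim.

After sorting, the candidates form a matrix with monotone rows and columns, in which an entry of given rank can be selected in $O(n)$ time~\cite{frederickson}. Do a binary search over the candidates $a'$, running the test of Lemma~\ref{lem:test} at level $6na'$. It succeeds whenever $a'\ge a$. So $O(\log n)$ tests find a successful candidate $a'$ that is the smallest candidate or follows a failed one. Then $a'\le a\le2\delta^*$.

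Now bisect the interval $[\max\{1,a'/2\},\,6na']$, keeping a successful level as its upper end. The lower end is the initial one or a failed level, so it is at most $\rho^2\delta^*$. After $O(\log(n/\varepsilon))$ tests the ratio of the two ends is at most $\rho$. The links returned at the upper end have dilation at most $\rho^5\delta^*$.
\end{proof}

\section{Conclusion}

The linear time bound for one feed-link holds for any fixed number of feed-links. The algorithm confines the better solutions between barriers, and pays for each new barrier only polylogarithmically in the size of the box that it splits. It needs only a Lipschitz, piecewise algebraic distance function, which also gives the bound for obstacles expected in~\cite{savic}, apart from the time to build the shortest path map. For unbounded $k$, exact computation with equations of bounded degree is impossible, but near-linear time suffices for a $(1+\varepsilon)$-approximation with polylogarithmic dependence on $1/\varepsilon$.

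Some questions remain. Theorem~\ref{thm:galois} forces equations of degree $\Omega(k)$, while Theorem~\ref{thm:exact} allows degree exponential in $k$. We do not know whether exact computation in time polynomial in $k$ is possible when roots of unbounded degree are allowed. Our bounds count operations on real numbers, and we have not analyzed bit complexity. Finally, barriers rely on the cyclic order of the boundary, so networks with vertices of degree greater than two are not covered.

\end{document}
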